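# A parity proof that the persistent homology transform is injective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turner, Mukherjee and Boyer proved that a compact polyhedron in $\mathbb R^3$ is determined by the persistence diagrams of its height functions. We give a one-page proof that works in every dimension and uses only the parities of the Euler characteristics of the sublevel sets. It rests on one counting lemma, which we prove by grouping convex sets according to their nearest points to a given point. No Euler calculus, inversion theorem or general position assumption is used.

## 1. The theorem and its history

Let $\mathcal M_d$ be the class of sets $M=|K|\subset\mathbb R^d$, where $K$ is a finite geometric simplicial complex. Equivalently, $M$ is a finite union of convex polytopes. Simplices are closed and nonempty, and a complex contains all faces of its simplices. As in [1], two shapes are equal when they are equal as subsets of $\mathbb R^d$.

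For $v\in S^{d-1}$ and $t\in\mathbb R$, put
$$M_{v,t}=\{z\in M:\langle v,z\rangle\le t\}.$$
Fix any coefficient field. The *persistent homology transform* $\mathrm{PHT}(M)$ assigns to each $v$ the persistence diagrams of the filtration $(M_{v,t})_{t\in\mathbb R}$ in degrees $0,\dots,d-1$. The *Euler characteristic transform* is
$$\mathrm{ECT}(M)(v,t)=\chi(M_{v,t})=\sum_k(-1)^k\dim H_k(M_{v,t}).$$

**Theorem.** *Let $d\ge1$ and $M,M'\in\mathcal M_d$. If*
$$\chi(M_{v,t})\equiv\chi(M'_{v,t})\pmod 2\qquad\text{for all }v,t,$$
*then $M=M'$. In particular, both ECT and PHT are injective on $\mathcal M_d$.*

### Previous results

Turner, Mukherjee and Boyer [1, Theorem 3.1 and Corollary 3.2] proved injectivity for $d=2,3$ and deduced that the transforms are sufficient statistics. Their proof locates the vertices and then reconstructs their links by a case analysis.

The simplest proofs we know of in the literature are due, independently, to Ghrist, Levanger and Mai [2] and to Curry, Mukherjee and Turner [3]. They cover all dimensions and all compact sets definable in an o-minimal structure, and they remain the standard references (see, for example, [4]). Both are short deductions from Schapira's inversion formula [5]. That formula relies on an additive Euler characteristic for definable sets and on a Fubini theorem for the associated integral. These tools are applied to incidence sets between points and hyperplanes or half-spaces, which are not polyhedral even when $M$ is.

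Fasy, Micka, Millman, Schenfisch and Williams [6] give a combinatorial reconstruction by tilting directions. They assume general position and use verbose diagrams, which also record pairs of zero persistence.

### What is new

The contribution is the proof. It has two steps: a nearest-point proof of a lemma on convex sets (§2), and a reduction of the theorem to that lemma by counting simplices modulo 2 (§3).

The only topological inputs are the homotopy invariance of homology and its computation from simplices. In contrast to [2, 3], we never integrate over directions or take the Euler characteristic of a set of directions. In contrast to [1], we reconstruct no vertices or links. We also need no common subdivision of $M$ and $M'$.

Sections 2 and 3 contain the whole proof. Section 4 recovers the sufficiency statement of [1] and extends the parity statement to finite unions of compact convex sets. We do not reprove the extension to all definable sets in [2, 3].

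### Related ideas

We do not claim novelty for the statement of the lemma. Its integer-weighted analogue for polytopes is part of the theorem of Pukhlikov and Khovanskii that a convex chain is determined by its support function [7]. The lemma can also be obtained by first constructing the Euler characteristic as a valuation on the dual space, as in the proof that polarity is a valuation [8; 9, §IV.1]. The proof below avoids that construction.

Counting convex sets by their nearest points is the idea behind Schneider's index function [10]. Identity (2) reflects the classical fact that a directional derivative of a support function is the support function of a face [11, §1.7]. None of these results is assumed below.

## 2. A parity lemma

**Lemma.** *Let $C_1,\dots,C_n$ be nonempty compact convex subsets of a finite-dimensional Euclidean affine space $E$, with repetitions allowed. For an affine function $\ell:E\to\mathbb R$, put*
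$$N(\ell)=\#\{i:\ \ell<0\text{ everywhere on }C_i\}.$$
*If $N(\ell)$ is even for every $\ell$, then every point of $E$ lies in an even number of the $C_i$.*

**Proof.** We use induction on $\dim E$. Fix $x\in E$, and let $y_i$ be the point of $C_i$ nearest to $x$. Thus $x\in C_i$ exactly when $y_i=x$. Since $n=N(-1)$ is even, it suffices to show that each point $y\ne x$ occurs an even number of times among the $y_i$. If $\dim E=0$, there is no such point and we are done.

Fix $y\neq x$. Put
$$\ell(z)=\langle x-y,\,z-y\rangle,\qquad H=\{\ell=0\},\qquad I=\{i:\ \max\nolimits_{C_i}\ell=0\}.$$
For $i\in I$, let $F_i=C_i\cap H$. This is a nonempty compact convex subset of the hyperplane $H$.

If $y\in C_i$, then $y$ is the nearest point of $C_i$ to $x$ exactly when $\ell\le0$ on $C_i$. This familiar criterion, and the uniqueness of the nearest point, follow from
$$|y+s(z-y)-x|^2-|y-x|^2=-2s\,\ell(z)+s^2|z-y|^2\qquad(z\in C_i,\ 0\le s\le1).$$
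Since $\ell(y)=0$, we obtain
$$y_i=y\iff i\in I\text{ and }y\in F_i.\tag{1}$$

By (1) and induction, it remains to check that the family $(F_i)_{i\in I}$ satisfies the hypothesis of the lemma in $H$. Take an affine function $m$ on $H$ and extend it affinely to $E$. We claim that, for all sufficiently small $\varepsilon>0$,
$$\#\{i\in I:\ m<0\text{ on }F_i\}=N(\ell+\varepsilon m)-N(\ell).\tag{2}$$
We check the contribution of each index.

* If $i\notin I$, then $\max_{C_i}\ell\ne0$, and a small perturbation preserves the sign of this maximum. So $i$ contributes zero to both sides.
* If $i\in I$, then $i$ is not counted by $N(\ell)$. If it is counted by $N(\ell+\varepsilon m)$, then $m<0$ on $F_i$, because $\ell=0$ there. Conversely, suppose $m<0$ on $F_i$. Then $\ell<0$ on the compact set $C_i\cap\{m\ge0\}$, so $\ell+\varepsilon m<0$ on that set for small $\varepsilon$. On the rest of $C_i$ we have $\ell\le0$ and $m<0$. So $i$ is counted by $N(\ell+\varepsilon m)$.

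This proves (2), and its right side is even. ∎

## 3. Proof of the theorem

Write $M=|K|$ and $M'=|K'|$. Let $K_{v,t}$ be the subcomplex of $K$ formed by the simplices contained in the half-space $\{\langle v,\cdot\rangle\le t\}$.

The set $M_{v,t}$ deformation retracts onto $|K_{v,t}|$ in the standard way: scale the barycentric coordinates of the vertices above height $t$ down to zero, renormalizing throughout. This is well defined because each point of $M_{v,t}$ has positive weight on some vertex of height at most $t$, and the moving point stays at height at most $t$. Therefore
$$\chi(M_{v,t})=\sum_{\sigma\in K_{v,t}}(-1)^{\dim\sigma}\equiv\#K_{v,t}\pmod2.\tag{3}$$

List all simplices of $K$, followed by all simplices of $K'$. By (3) and the hypothesis, every closed half-space contains an even number of members of this list. A large half-space shows that the length of the list is even, so $N(\ell)$ is even for constant $\ell$. For nonconstant $\ell$, the number $N(\ell)$ counts the members contained in $\{\ell\le-\delta\}$ for small $\delta>0$, so it is even too. By the lemma, every point of $\mathbb R^d$ lies in an even number of members of the list.

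A point in the relative interior of an inclusion-maximal simplex of $K$ lies in exactly one simplex of $K$. It therefore lies in an odd number of simplices of $K'$, and so belongs to $M'$. Such points are dense in $M$, and $M'$ is closed. Hence $M\subseteq M'$, and by symmetry $M=M'$.

Finally, PHT determines ECT. For $k<d$, the dimension of $H_k(M_{v,t})$ is the number of points $(a,b)$ of the degree-$k$ diagram with $a\le t<b$. For $k\ge d$ it is zero. Indeed, a finite complex in $\mathbb R^d$ has no simplices of dimension above $d$. It also has no nonzero $d$-cycle, since a generic line meeting the support of such a cycle would leave it through a facet of just one of its simplices. ∎

## 4. Two consequences

Nothing in this section is needed for the theorem.

### Sufficiency

Give $\mathcal M_d$ any Hausdorff topology in which an embedded complex depends continuously on the positions of its vertices. The Hausdorff metric gives one such topology, and the vertex-displacement distance of [1] gives another.

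Let $T$ be PHT or ECT, and let $\mathcal T=T(\mathcal M_d)$. Define the distance between two elements of $\mathcal T$, possibly infinite, by integrating over $v\in S^{d-1}$. For PHT, integrate the sum of the 1-Wasserstein distances between the diagrams, as in [1]. For ECT, integrate the $L^1$ distance between the Euler curves.

**Corollary 1.** *The map $T:\mathcal M_d\to\mathcal T$ is a Borel isomorphism. Hence $T$ is a sufficient statistic for every family of Borel probability measures on $\mathcal M_d$.*

**Proof.** Let $f,g$ be simplexwise affine functions on a complex with $n$ simplices. The stability theorem [12] states that, in each degree, their sublevel persistence diagrams have bottleneck distance at most $\|f-g\|_\infty$. Each diagram has at most $n$ off-diagonal points, so their 1-Wasserstein distance is at most $4n\|f-g\|_\infty$. By the argument for (3), their Euler curves are right-continuous and have $L^1$ distance at most $n\|f-g\|_\infty$.

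Thus $T(M)$ is continuous in $v$, so the distance on $\mathcal T$ separates points. The same bounds show that $T(M)$ depends continuously on the vertex positions.

For each of the countably many finite abstract complexes, the vertex positions that embed it form an open subset of a Euclidean space: the condition is that disjoint simplices have disjoint images. The disjoint union $\Omega$ of these open sets is $\sigma$-compact. The natural surjection $p:\Omega\to\mathcal M_d$ is continuous, and so is $q=T\circ p$.

For closed sets $A\subseteq\mathcal M_d$ and $B\subseteq\mathcal T$, the sets
$$T(A)=q(p^{-1}A)\qquad\text{and}\qquad T^{-1}(B)=p(q^{-1}B)$$
are therefore $\sigma$-compact, hence Borel. By the theorem, $T$ is a bijection onto $\mathcal T$, so it is a Borel isomorphism.

For a random shape $X$ and a Borel set $A$, we now have
$$\Pr(X\in A\mid T(X))=\mathbf 1_{T(A)}(T(X)),$$
whatever the law of $X$. This is sufficiency. In particular, any family of densities factors measurably as $f_\theta=(f_\theta\circ T^{-1})\circ T$. ∎

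### Unions of convex sets

On finite unions of compact convex sets, let $\chi$ denote the usual Euler characteristic [11, Chapter 4]. It satisfies $\chi(\varnothing)=0$, takes the value $1$ on nonempty compact convex sets, and obeys
$$\chi(A\cup B)+\chi(A\cap B)=\chi(A)+\chi(B).$$
Such unions need not be definable in any o-minimal structure.

**Corollary 2.** *Let $M,M'\subset\mathbb R^d$ be finite unions of compact convex sets. If $\chi(M\cap G)\equiv\chi(M'\cap G)\pmod 2$ for every closed half-space $G$, then $M=M'$.*

**Proof.** Write $M=A_1\cup\dots\cup A_r$ with each $A_j$ compact and convex. List the sets $\bigcap_{j\in J}A_j$ for $\varnothing\ne J\subseteq\{1,\dots,r\}$, omitting the empty ones. A point lying in exactly $k$ of the $A_j$ lies in $2^k-1$ members of the list. This number is odd exactly when the point belongs to $M$. By inclusion–exclusion, $\chi(M\cap G)$ has the same parity as the number of members meeting $G$.

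Append the corresponding list for $M'$. Every closed half-space meets an even number of members of the combined list, so in particular its length $n$ is even. Now $N(\ell)$ equals $n$ minus the number of members meeting $\{\ell\ge0\}$, so it is even for every affine $\ell$. The lemma gives $\mathbf 1_M\equiv\mathbf 1_{M'}\pmod2$, and hence $M=M'$. ∎
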